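\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\cla}{\mathcal{A}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\cli}{\mathcal{I}}
\newcommand{\clj}{\mathcal{J}}
\newcommand{\clp}{\mathcal{P}}
\newcommand{\clu}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lmb}{\lambda}
\newcommand{\Lmb}{\Lambda}
\newcommand{\sgm}{\sigma}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Steady-State Diffusion Limits and an Erlang Formula\\ for Bandwidth-Sharing Networks with Rate Constraints}
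\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bandwidth-sharing network divides its link capacities among elastic flows by maximizing their total utility. Its stationary distribution is almost never explicit. We determine this distribution on the scale of its fluctuations when capacities and arrival rates are large, for an arbitrary topology and general flow size distributions.

We treat two regimes: impatient flows under any load, and patient flows with square-root spare capacity and marginal utilities that vanish at the peak rates. In both, the centered and scaled stationary population converges to the unique stationary solution of a nonlinear stochastic Volterra equation. Flow sizes may be lattice and may have infinite variance. For patient flows we give a necessary and sufficient condition on the utilities for the limit to be insensitive. Under this condition the limit has an explicit density, and the probability that a given set of links is congested is given by a network version of the Halfin--Whitt form of Erlang's delay formula.

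\vspace{2ex}\textit{Keywords:} bandwidth-sharing, rate constraints, impatience, Halfin--Whitt regime, stationary distributions, insensitivity, heavy tails.

\vspace{2ex}\textit{MSC2020:} Primary 60K25, 60F05, 60H20; Secondary 90B15, 90B22.
\end{abstract}

\section{Introduction}
The bandwidth-sharing networks of Massouli\'e \& Roberts~\cite{MR00} describe a data network at the level of file transfers. One would like to use them as Erlang's formulas are used in telephony: to compute the probability of congestion from demands and capacities, preferably without knowing the distribution of flow sizes. The last point matters because measured flow sizes are heavy-tailed.

Exact answers are rare. Bonald \& Prouti\`ere~\cite{BP03} showed that insensitivity requires a balance property, which utility-maximizing policies have only on special topologies. Bonald \& Roberts~\cite{BR12} argue that Erlang's delay formula is the right dimensioning rule for a single link. In conventional heavy traffic, Kang {\em et al.}~\cite{KKLW09} found a product-form approximation for proportional fairness with exponential sizes. Vlasiou {\em et al.}~\cite{VZZ14} and Wang {\em et al.}~\cite{WMSY22} extended it to classes of phase-type distributions. Their methods do not reach infinite variance.

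In practice a link is much faster than any single flow. This leads to the large capacity scaling, in which capacities and arrival rates are of order $r\to\infty$ and peak rates stay fixed. For Markovian networks, diffusion approximations in this scaling are due to Ayesta \& Mandjes~\cite{AM09} and Reed \& Zwart~\cite{RZ14}. Our starting point is the paper of Frolkova, Reed \& Zwart~\cite{FRZ}, who allow a general joint distribution of flow size and patience time. They prove a fluid limit theorem, and show that the stationary population divided by $r$ converges to the fluid fixed point when that point is unique and the network is monotone. A first order result of this kind cannot give the congestion probability of a critically loaded link. With general distributions, the closest second order results that we know of concern one station. Loeser~\cite{Loeser26} proves a process-level diffusion limit for a multiclass processor sharing queue with impatience, under smoothness and third moment assumptions. For the first-come-first-served many-server queue in the regime of Halfin \& Whitt~\cite{HW81}, Reed~\cite{Reed09} obtains a Volterra equation as the process limit, and Aghajani \& Ramanan~\cite{AR20} prove convergence of stationary distributions for smooth service laws with more than three moments.

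The main result of this paper, Theorem~\ref{th:main}, is a second order limit theorem for the steady state of a network of any topology. The limit is the unique stationary solution of
\[
X_i(t)=G_i(t)+\int_0^\infty k_i(u)\,\Gamma_i(X(t-u))\,du,
\]
where $G_i$ is the Gaussian limit of an infinite-server queue and $\Gamma$ is a directional derivative of the rate allocation. The theorem covers the model of~\cite{FRZ} with Poisson arrivals, under mild conditions on the patience times, with no monotonicity assumption and with critically loaded links allowed. It also covers patient flows in the Halfin--Whitt regime, for a class of utilities that includes those of window flow control. There the flow sizes need only a finite mean.

The second result, Theorem~\ref{th:insensitive} with Corollary~\ref{cor:erlang}, solves the limit equation for patient flows. If the utilities have the same normalized curvature at the peak rates, then the probability that the set of congested links is $S$ becomes proportional to
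\[
\frac{\det\Sigma_S}{\prod_{j\in S}\beta_j}\;\partial_S F_\Sigma(\beta).
\]
Here $\beta$ is the vector of scaled spare capacities, and $F_\Sigma$ is a Gaussian distribution function whose covariance matrix $\Sigma$ depends only on the routes, loads and peak rates. The formula holds for all size distributions with finite means, although the prelimit networks are in general not balanced. The curvature condition is also necessary for insensitivity.

There are two main difficulties. The first is to show that stationary fluctuations are of order $\sqrt r$. No monotone comparison is available, and the workload may have infinite mean. We use instead a dissipation inequality for each route, and add these inequalities by means of the optimality conditions of the allocation. The inequalities are written in the clock of attained service, a standard device for processor sharing (see e.g.~\cite{LSZ13}). They are rearrangement inequalities of the type used by Zames \& Falb~\cite{ZF68} in control theory. Related arguments for fluid models appear in Massouli\'e~\cite{Mas07}, Paganini {\em et al.}~\cite{PTFA12} and~\cite{VZZ14}. The second difficulty is uniqueness of the stationary solution, since the equation has long memory and need not be contractive. We apply Girsanov's theorem only to the flows that are still present. This has finite cost over the whole infinite past, and shows that the stationary state is absolutely continuous with respect to a Gaussian measure. Absolute continuity of this kind is known for perturbed Ornstein--Uhlenbeck processes, see Shigekawa~\cite{Shi87}.

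Section~\ref{sec:model} defines the stochastic model. Section~\ref{sec:diffusion} introduces the diffusion model and states its properties. Section~\ref{sec:convergence} states the moment bounds, the limit theorem and the Erlang formula. The proofs are in Sections~\ref{sec:proof_diffusion}--\ref{sec:proof_main}, and two auxiliary lemmas are proved in the Appendix.

\paragraph{Notation} We write $\wedge$ and $\vee$ for minimum and maximum, $|x|$ for the Euclidean norm, $|E|$ for the Lebesgue measure of a set, and $\ind$ for indicators. For a function $k$ on $[0,\infty)$ and a function $f$ on $\R$, put $(k*f)(t):=\int_0^\infty k(u)f(t-u)\,du$. The letters $c$ and $K$ denote positive finite constants that do not depend on $r$ and may change from line to line.

\section{Stochastic model}\label{sec:model}

\paragraph{Network structure} There are links $j=1,\dots,J$ and routes $i=1,\dots,I$, each route being a non-empty set of links. Put $A_{ji}=1$ if link $j$ lies on route $i$, and $A_{ji}=0$ otherwise. A flow on route $i$ has peak rate $m_i\in(0,\infty)$.

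\paragraph{Bandwidth-sharing policy} Route $i$ has a twice continuously differentiable utility function $\clu_i$ on $(0,\infty)$ with $\clu_i''<0$, $\clu_i'(0+)=\infty$ and $\clu_i'(m_i)\ge0$. Given a population $z\in[0,\infty)^I$ and capacities $C\in(0,\infty)^J$, each flow on route $i$ is served at rate $\lmb_i(z,C)>0$, where $\lmb(z,C)$ solves
\begin{equation}\label{eq:num}
\text{maximize}\quad\sum_{i:\,z_i>0}z_i\,\clu_i(\lmb_i)\quad\text{subject to}\quad A\Lmb\le C,\quad\lmb\le m,
\end{equation}
and $\Lmb_i:=z_i\lmb_i$ is the bandwidth of route $i$. If $z_i=0$, we put $\lmb_i:=m_i$. Clearly $\lmb(rz,rC)=\lmb(z,C)$.

\begin{lemma}\label{lem:regular}
The function $\lmb$ is locally Lipschitz and directionally differentiable on $(0,\infty)^{I+J}$.
\end{lemma}

This is a case of a theorem of Ralph \& Dempe~\cite{RD95}; see also~\cite{RZ14}. That theorem gives these two properties for the solution of a parametric program with $C^2$ data, under the Mangasarian--Fromovitz, constant rank and strong second order conditions. In the variables $\Lmb$, the constraints of~\eqref{eq:num} have constant gradients and a strictly feasible point, and the objective has a negative definite Hessian. So all three conditions hold.

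\paragraph{Stochastic assumptions and large capacity scaling} In the $r$-th network, flows arrive to the routes according to independent Poisson processes of rates $r\eta_i>0$. The capacities are
\[
C^r:=rC+\sqrt r\,\beta,\qquad\beta\in\R^J .
\]
Each flow on route $i$ has a size and a patience time, which form an independent copy of a vector $(B_i,D_i)\in(0,\infty)\times(0,\infty]$ with law $\theta_i$. Let $Z^r(t)$ be the population and $\lmb^r(t):=\lmb(Z^r(t),C^r)$. A flow with marks $(b,d)$ that arrives to route $i$ at time $a$ is present at time $t\ge a$ if and only if
\begin{equation}\label{eq:present}
b>\int_a^t\lmb_i^r(s)\,ds\quad\text{and}\quad d>t-a .
\end{equation}

The network regenerates whenever it becomes empty, and the cycle length has a density. We call the network {\it stable} if the mean cycle length is finite. Then the input and the population have a jointly stationary version indexed by $t\in\R$, to which the network started empty converges in total variation~\cite[Chapter~VI]{Asmussen}. We call this version the {\it steady state}. In it, the input after time $t$ is independent of the input and the population up to time $t$.

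\paragraph{Two regimes} As in~\cite{FRZ}, a {\it fixed point} is a vector $z^*\in(0,\infty)^I$ such that
\[
z_i^*=\eta_i\,\ex\sgm_i,\qquad\text{where}\quad\sgm_i:=(B_i/\lmb_i^*)\wedge D_i,\quad\lmb^*:=\lmb(z^*,C).
\]
Throughout the paper one of the following two assumptions is in force.
\begin{itemize}
\item[(I)] {\it Impatient flows.} The vector $z^*$ is a fixed point and, for some $\delta>0$ and all $i$,
\[
\ex D_i^{1+\delta}<\infty,\qquad\pr\{B_i>\lmb_i^*D_i\}>0,\qquad\pr\{B_i=\lmb_i^*D_i\}=0 .
\]
\item[(P)] {\it Patient flows.} For all $i$, $D_i=\infty$ and $\rho_i:=\eta_i\ex B_i<\infty$. The loads satisfy $A\rho\le C$, and $\beta_j>0$ for every $j$ in the set $\clj:=\{j\colon(A\rho)_j=C_j\}$ of {\it critical links}. For all $i$, $\clu_i'(m_i)=0$, and $x^2|\clu_i''(x)|$ is bounded away from $0$ and $\infty$ on $(0,m_i]$. Here we take $z_i^*:=\rho_i/m_i$, which is a fixed point with $\lmb^*=m$.
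\end{itemize}

\begin{remark}
Suppose that $\ex D_i^{1+\delta}<\infty$ and that $B_i/D_i$ has no atoms and exceeds $m_i$ with positive probability. Then (I) holds for every topology and every load. A fixed point exists by Brouwer's theorem, applied on the box $Q$ of Section~\ref{sec:impatient}; see also~\cite[Theorem~2]{FRZ}.
\end{remark}

\begin{remark}\label{rem:window}
The main example for (P) is $\clu_i(x)=\kappa_i(\log x-x/m_i)$. This is the allocation produced by window flow control with windows $\kappa_i$ and round-trip times $\kappa_i/m_i$, see~\cite{MR02}. It tends to weighted proportional fairness as the peak rates grow.
\end{remark}

\section{Diffusion model}\label{sec:diffusion}
The diffusion model has three ingredients. The first is the relative slowdown caused by a small change in the population,
\begin{equation}\label{eq:Gamma}
\Gamma_i(x):=\lim_{\eps\downarrow0}\frac1\eps\Bigl(1-\frac{\lmb_i(z^*+\eps x,\,C+\eps\beta)}{\lmb_i^*}\Bigr),\qquad x\in\R^I .
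\end{equation}
By Lemma~\ref{lem:regular}, the limit exists uniformly on compact sets, and $\Gamma$ is Lipschitz on $\R^I$. The second is the family of bounded, non-increasing, integrable kernels
\[
k_i(u):=\eta_i\,\pr\{\sgm_i>u,\ B_i<\lmb_i^*D_i\},\qquad u\ge0 .
\]
The third is the noise. Let $W_1,\dots,W_I$ be independent Gaussian white noises on the space of triples $(a,b,d)$, $a\in\R$, with control measures $\eta_i\,da\,\theta_i(db,dd)$. On route $i$ we write $\sgm:=(b/\lmb_i^*)\wedge d$ and put
\[
G_i(t):=W_i\{a\le t<a+\sgm\}.
\]
This is a stationary Gaussian process with covariance $\eta_i\ex(\sgm_i-|t-s|)^+$. We take continuous versions of this and similar processes. If $\ex\sgm_i^2=\infty$, the covariance is not integrable.

\begin{definition}\label{def:DMS}
A continuous $\R^I$-valued process $X(t)$, $t\in\R$, defined on the same space as $W$, is a {\it diffusion model solution (DMS)} if
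\begin{itemize}
\item[(i)] the law of $(X,W)$ is invariant under time shifts;
\item[(ii)] for each $t$, the noise on $\{a>t\}$ is independent of the pair formed by the noise on $\{a\le t\}$ and $(X(s))_{s\le t}$;
\item[(iii)] a.s., for all $i$ and $t$, we have $(k_i*\Gamma_i(X)^2)(t)<\infty$ and
\begin{equation}\label{eq:DMS}
X_i(t)=G_i(t)+(k_i*\Gamma_i(X))(t).
\end{equation}
\end{itemize}
\end{definition}

Theorem~\ref{th:main} below shows that a DMS exists and has a finite mean.

\paragraph{Uniqueness of a DMS} The first result uses only that $\Gamma$ is Lipschitz and $\ex\sgm_i<\infty$.

\begin{theorem}\label{th:unique}
All DMS's have the same law. The law of $X(0)$ is equivalent to Lebesgue measure.
\end{theorem}

\paragraph{Gaussian solutions} Put $\hat k(s):=\diag\bigl(\int_0^\infty e^{-su}k_i(u)\,du\bigr)$.

\begin{theorem}\label{th:gauss}
Assume \textup{(I)}. Suppose that the constraints of~\eqref{eq:num} that are active at $(z^*,C)$ have linearly independent gradients and positive multipliers. Then $\Gamma(x)=Hx+\Gamma(0)$ for a matrix $H$, and $R(s):=(\mathrm{Id}-\hat k(s)H)^{-1}$ exists for $\operatorname{Re}s\ge0$. The DMS is Gaussian, with $\ex X(0)=R(0)\hat k(0)\Gamma(0)$ and
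\[
\operatorname{Cov}X(0)=\int_\R R(\mathrm i\omega)\,\diag\Bigl(\frac{\eta_i\,\ex(1-\cos\omega\sgm_i)}{\pi\omega^2}\Bigr)R(-\mathrm i\omega)^{T}\,d\omega .
\]
\end{theorem}

\paragraph{Insensitive solutions} Assume (P), and introduce the curvatures and the polyhedron
\[
\kappa_i:=m_i^2\,|\clu_i''(m_i)|,\qquad\clp:=\Bigl\{x\in\R^I\colon\sum_iA_{ji}m_ix_i\le\beta_j\ \text{ for all }j\in\clj\Bigr\}.
\]
In the example of Remark~\ref{rem:window}, the curvatures are the windows. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:QP}
Under \textup{(P)}, $\Gamma(x)$ minimizes $\frac12\sum_i\kappa_iz_i^*y_i^2$ over all $y$ such that $(x_i-z_i^*y_i)_i\in\clp$. Moreover, let $x^\eps\to x$ as $\eps\downarrow0$, and let $q^\eps$ be link multipliers of~\eqref{eq:num} at $(z^*+\eps x^\eps,C+\eps\beta)$. Then $q^\eps/\eps$ is bounded, and its limit points are multipliers of this quadratic program.
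\end{lemma}

\begin{theorem}\label{th:insensitive}
Assume \textup{(P)}.
\begin{itemize}
\item[\textup{(a)}] Suppose that
\begin{equation}\label{eq:kappa}
\kappa_i=\kappa_l\quad\text{whenever routes $i$ and $l$ share a critical link.}
\end{equation}
Then, for all flow size distributions, $X(0)$ has a density proportional to
\begin{equation}\label{eq:density}
\exp\Bigl(\Phi(x)-\sum_i\frac{x_i^2}{2z_i^*}\Bigr),\qquad\text{where}\quad\Phi(x):=\min_{x'\in\clp}\sum_i\frac{(x_i-x_i')^2}{2z_i^*}.
\end{equation}
\item[\textup{(b)}] Suppose that the rows of $A$ indexed by $\clj$ are linearly independent and that~\eqref{eq:kappa} fails. Then there are two choices of arrival rates and exponential size distributions that have the same loads $\rho$ and give different laws of $X(0)$.
\end{itemize}
\end{theorem}

\section{Convergence of stationary distributions}\label{sec:convergence}
For the $r$-th network, define the scaled population and the scaled slowdowns by
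\[
X^r(t):=\frac{Z^r(t)-rz^*}{\sqrt r},\qquad Y_i^r(t):=\sqrt r\,\Bigl(1-\frac{\lmb_i^r(t)}{\lmb_i^*}\Bigr).
\]
Unless stated otherwise, the network is in steady state.

\begin{theorem}\label{th:bounds}
Under \textup{(I)} or \textup{(P)}, there are $r_0$ and $K$ such that, for $r\ge r_0$, the network is stable and, for all $i$,
\begin{equation}\label{eq:M}
\ex|Y_i^r(0)|+\eta_i\int_0^\infty\pr\{\sgm_i>u\}\,\ex\bigl(Y_i^r(0)-Y_i^r(-u)\bigr)^2du\le K .
\end{equation}
Under \textup{(I)}, also $\ex|X^r(0)|^2\le K$. Under \textup{(P)}, also $0\le\ex X_i^r(0)\le K$, and $r_0$ and $K$ depend on the arrival rates and size distributions only through $\rho$.
\end{theorem}

\begin{theorem}\label{th:main}
Under \textup{(I)} or \textup{(P)}, a DMS $X$ exists and $\ex|X(0)|<\infty$. As $r\to\infty$, the finite-dimensional distributions of the stationary process $(X^r,Y^r)$ converge to those of $(X,\Gamma(X))$.
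\end{theorem}

\paragraph{An Erlang formula} Call link $j$ {\it congested} if its whole capacity $C_j^r$ is in use. Under (P), define the matrix
\[
\Sigma_{jl}:=\sum_iA_{ji}A_{li}\,\rho_im_i,\qquad j,l\in\clj ,
\]
and let $F_\Sigma$ be the distribution function of a centered Gaussian vector with covariance $\Sigma$. For $S\subseteq\clj$, let $\Sigma_S$ be the corresponding principal submatrix, let $\partial_S:=\prod_{j\in S}\partial_j$, and put
\[
w_S:=\frac{\det\Sigma_S}{\prod_{j\in S}\beta_j}\,\partial_SF_\Sigma(\beta),\qquad w_\varnothing:=F_\Sigma(\beta).
\]

\begin{corollary}\label{cor:erlang}
Assume \textup{(P)} and~\eqref{eq:kappa}, and let the rows of $A$ indexed by $\clj\ne\varnothing$ be linearly independent. Then, for all flow size distributions with finite means and all $S\subseteq\clj$,
\[
\lim_{r\to\infty}\pr\{\text{the set of congested links is }S\}=\frac{w_S}{\sum_{S'\subseteq\clj}w_{S'}} .
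\]
Conditionally on this event, $Y^r(0)$ converges in law to $\bigl(m_i\sum_{j\in S}A_{ji}v_j\bigr)_i$, where the $v_j$ are independent exponential random variables with rates $\beta_j$.
\end{corollary}

For one link with $\Sigma=1$, the congestion probability is $(1+\beta F_1(\beta)/F_1'(\beta))^{-1}$, the formula of~\cite{HW81}. If $\beta\to0$ in fixed proportions, then $S=\clj$ takes all the mass, and the independent exponential link prices of~\cite{KKLW09} reappear.

\begin{remark}
The prelimit allocation need not be balanced, even on one link. Take the utilities of Remark~\ref{rem:window} with $\kappa_1=\kappa_2=1$, $m_1\ne m_2$, and a capacity strictly between $m_1\vee m_2$ and $m_1+m_2$. Balance at $z=(1,1)$ would require $\lmb_1/m_1=\lmb_2/m_2$. But $\lmb_i/m_i=1/(1+m_iq)$, where $q>0$ is the link multiplier.
\end{remark}

\paragraph{Example: Linear Network} The condition $\clu_i'(m_i)=0$ cannot simply be dropped from (P). Take two critical links and patient flows. Let route $j=1,2$ use link $j$ only, and let route $3$ use both links. Let $\clu_i=\log$ and $m_3>m_1=m_2$. Near $(z^*,C)$, each link multiplier is at most $1/\lmb_3<1/m_1$, so routes $1$ and $2$ are served at their peak rates. Hence a DMS has $X_j=G_j$ for $j=1,2$, and the capacity constraints give
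\[
m_3\bigl(X_3-z_3^*\Gamma_3(X)\bigr)\le(\beta_1-m_1G_1)\wedge(\beta_2-m_2G_2).
\]
If $X(0)$ is integrable, the left-hand side has mean zero by~\eqref{eq:DMS}. The right-hand side has a negative mean for small $\beta>0$. For such $\beta$, the conclusion of Theorem~\ref{th:main} is therefore false.

\begin{remark}
The limits above are taken for fixed size distributions. Only the bounds of Theorem~\ref{th:bounds} under (P) are claimed to be uniform over these distributions. We prove nothing about conventional heavy traffic with fixed capacities.
\end{remark}

\section{Proof of diffusion model properties}\label{sec:proof_diffusion}
The proofs of Theorems~\ref{th:gauss} and~\ref{th:insensitive}(b) use Theorem~\ref{th:main}. The proof of Theorem~\ref{th:main} uses only Theorems~\ref{th:unique} and~\ref{th:bounds}.

\subsection{Proof of Theorem~\ref{th:unique}}\label{sec:unique}
Let $X$ be a DMS and $Y:=\Gamma(X)$. Define the {\it state} $\xi^t$, a continuous function from $[0,\infty)$ to $\R^I$, by
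\[
\xi_i^t(s):=W_i\{a\le t,\ a+\sgm>t+s\}+\int_{-\infty}^tk_i(t+s-a)Y_i(a)\,da .
\]
Then $X(t)=\xi^t(0)$ and, for $t\ge0$,
\begin{equation}\label{eq:state}
\xi_i^t(s)=\xi_i^0(t+s)+W_i\{0<a\le t,\ a+\sgm>t+s\}+\int_0^tk_i(t+s-a)\Gamma_i(X(a))\,da .
\end{equation}
For $s=0$, this is a Volterra equation for $X$ with a bounded kernel and a Lipschitz nonlinearity. It has exactly one continuous solution for each $\xi^0$ and each noise path. So~\eqref{eq:state} defines Markov kernels $P_t$. By (i) and (ii), the law $\nu$ of $\xi^0$ is invariant for them, and it determines the law of $X$.

Let $P_t^0$ be the kernels of the {\it free} model, in which $\Gamma=0$, and let $\gamma$ be the Gaussian law of its stationary state. Put
\[
h_i(a,b,d):=Y_i(a)\,\ind\{b<\lmb_i^*d\}.
\]
In both formulas for $\xi_i^t(s)$, the last term is the integral of $h_i$ with respect to the control measure, over the same set on which $W_i$ is evaluated. Thus the interaction is a shift of the noise by $h$.

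{\it Step 1: $P_t(\xi,\cdot)$ and $P_t^0(\xi,\cdot)$ are equivalent for each $\xi$.} Run the free model from $\xi$, define $h$ from $Y=\Gamma(X)$ along this path, and put
\begin{equation}\label{eq:girsanov}
\cle_t:=\exp\sum_i\Bigl(\int_{\{0<a\le t\}}h_i\,dW_i-\frac12\int_{\{0<a\le t\}}h_i^2\,\eta_i\,da\,d\theta_i\Bigr).
\end{equation}
The free path is Gaussian and $\Gamma$ has linear growth. So Novikov's condition holds on short intervals, and $\ex\cle_t=1$. Under the measure with density $\cle_t$, the noise shifted by $-h$ is white, and the free path solves~\eqref{eq:state} with that noise. Hence $P_tf(\xi)=\ex[\cle_tf(\xi^t)]$, where $\xi^t$ is the free state. The claim follows since $\cle_t>0$.

{\it Step 2: $\nu\ll\gamma$.} Return to the DMS. The state $\xi^0$ involves $h$ only on the set $\{a\le0<a+\sgm\}$. Let $\bar h$ be the restriction of $h$ to this set. Its squared $L^2$ norm is $\sum_i(k_i*Y_i^2)(0)$, which is a.s. finite by (iii). Let $\bar h^n$ be $\bar h$ cut off at the first time $a$ at which the squared norm accumulated since $-\infty$ reaches $n$. This integrand is predictable and has bounded norm. By (ii) and Girsanov's theorem, the noise shifted by $\bar h^n$ is white under an equivalent probability measure. Therefore $\gamma(F)=0$ implies $\nu(F)\le\pr\{\bar h^n\ne\bar h\}$, and the right-hand side tends to $0$.

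{\it Step 3: there is at most one $P_1$-invariant probability measure $\nu\ll\gamma$, and it is equivalent to $\gamma$.} Let $\mu\ll\gamma$ be a finite non-zero $P_1$-invariant measure, and let $F:=\{d\mu/d\gamma>0\}$. Then $P_1(\xi,F)=1$ for $\gamma$-a.e. $\xi\in F$. By Step~1, the same holds for $P_1^0$. Hence the stationary free model satisfies $\pr\{\xi^0\in F,\,\xi^n\in F\}=\gamma(F)$ for all $n\in\mathbb N$. The free state is a function of white noise, whose time shift is mixing, so the left-hand side tends to $\gamma(F)^2$. Thus $\gamma(F)=1$, and $\mu$ is equivalent to $\gamma$. If $\nu\ne\nu'$ were two invariant probability measures of the stated kind, then $(\nu-\nu')^+$ and $(\nu-\nu')^-$ would be non-zero, invariant, absolutely continuous and mutually singular. This is impossible.

Finally, $\xi(0)$ is a non-degenerate Gaussian vector under $\gamma$. This gives the second assertion. \qed

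\subsection{Proof of Theorem~\ref{th:gauss}}
Under the assumptions, the set of active constraints is constant near $(z^*,C)$, and $\lmb$ is differentiable there by the implicit function theorem. So $\Gamma$ is affine. Differentiating the Karush--Kuhn--Tucker (KKT) conditions shows that $y=Hx$ satisfies the following, for some vector $q$ supported on the saturated links:
\begin{gather*}
y_i=0\ \text{ if }\lmb_i^*=m_i,\qquad\lmb_i^*|\clu_i''(\lmb_i^*)|\,y_i=(A^Tq)_i\ \text{ if }\lmb_i^*<m_i,\\
\sum_iA_{ji}\lmb_i^*(x_i-z_i^*y_i)=0\ \text{ for each saturated link }j .
\end{gather*}
Suppose that $x\in\mathbb C^I$ satisfies $x=\hat k(s)y$, where $y=Hx$ and $\operatorname{Re}s\ge0$. Multiply the last equations by $\bar q_j$ and add them to obtain
\[
\sum_i(\lmb_i^*)^2|\clu_i''(\lmb_i^*)|\,\bigl(\hat k_{ii}(s)-z_i^*\bigr)|y_i|^2=0 .
\]
By (I), $|\hat k_{ii}(s)|\le\int k_i<z_i^*$. Hence $y=0$ and $x=0$, so $R(s)$ exists. The Paley--Wiener theorem~\cite[Chapter~2, Theorem~4.1]{GLS} states that an integrable matrix kernel with this property has an integrable resolvent. Since $\ex|X(0)|<\infty$, we may convolve~\eqref{eq:DMS} with the resolvent of $\diag(k_i)H$. This expresses $X$ as $R(0)\hat k(0)\Gamma(0)$ plus a linear filter of $G$ with transfer function $R$. The spectral density of $G_i$ is $\eta_i\ex(1-\cos\omega\sgm_i)/(\pi\omega^2)$, and the covariance formula follows. \qed

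\subsection{Proof of Theorem~\ref{th:insensitive}}
(a) Under~\eqref{eq:kappa}, the program in Lemma~\ref{lem:QP} splits into groups of routes on which $\kappa_i$ is constant. Its minimizer is therefore the same as for $\kappa\equiv1$. So $(x_i-z_i^*\Gamma_i(x))_i$ is the minimizer in~\eqref{eq:density}, and $\Gamma=\nabla\Phi$. The exponent in~\eqref{eq:density} equals $-\max_{x'\in\clp}\sum_i(x_ix_i'-x_i'^2/2)/z_i^*$. It is at most $K-c|x|$ because $\clp$ contains a neighborhood of $0$. Hence $e^{\Phi(\xi(0))}\gamma(d\xi)$ is a finite measure. By Step~3 above, it suffices to show that this measure is $P_t$-invariant.

We work in the stationary free model, where $X=G$, and use a forward--backward decomposition in the spirit of Lyons \& Zheng~\cite{LZ88}. The arrival and departure noises
\[
W_i^+(s):=W_i\{0<a\le s\},\qquad W_i^-(s):=W_i\{0<a+\sgm\le s\}
\]
are Brownian motions with variance parameter $\eta_i$. Let $\mathcal H_s$ be the $\sigma$-field generated by the noise on $\{a+\sgm>s\}$. This family decreases in $s$. Both $G(s)$ and $\xi^s$ are $\mathcal H_s$-measurable, and $W^-$, run backwards, is a Brownian motion with respect to it. We denote backward It\^o integrals by $\hat d$.

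Let $s<s'$, and write $\Delta$ for increments over $(s,s']$. Then $G(s)+\Delta W^+=G(s')+\Delta W^-$, so
\[
\Delta\Phi(G)=\bigl[\Phi(G(s)+\Delta W^+)-\Phi(G(s))\bigr]-\bigl[\Phi(G(s')+\Delta W^-)-\Phi(G(s'))\bigr].
\]
Suppose for the moment that $\Phi$ has bounded second and third derivatives. Sum over a partition of $[0,t]$, expand both brackets to second order, and let the mesh tend to zero. The second order terms of each bracket converge to $\frac12\sum_i\eta_i\int_0^t\partial_i^2\Phi(G)\,ds$, so they cancel. What remains is
\begin{equation}\label{eq:fb}
\Phi(G(t))-\Phi(G(0))=\int_0^t\nabla\Phi(G)\cdot dW^+-\int_0^t\nabla\Phi(G)\cdot\hat dW^- .
\end{equation}
Our $\Phi$ has a Lipschitz gradient, so~\eqref{eq:fb} holds for it by mollification.

Under (P), the stochastic integral in~\eqref{eq:girsanov} is $\int_0^t\Gamma(G)\cdot dW^+$. Thus~\eqref{eq:fb} says that $e^{\Phi(G(0))}\cle_t=e^{\Phi(G(t))}\hat\cle_t$, where
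\[
\hat\cle_t:=\exp\Bigl(\int_0^t\Gamma(G)\cdot\hat dW^--\frac12\sum_i\eta_i\int_0^t\Gamma_i(G)^2ds\Bigr).
\]
As in Step~1, this is the final value of a true exponential martingale, now in reversed time. So $\ex[\hat\cle_t\mid\mathcal H_t]=1$. For measurable $f\ge0$ we obtain
\[
\ex\bigl[e^{\Phi(G(0))}P_tf(\xi^0)\bigr]=\ex\bigl[e^{\Phi(G(0))}\cle_tf(\xi^t)\bigr]=\ex\bigl[e^{\Phi(G(t))}\hat\cle_tf(\xi^t)\bigr]=\ex\bigl[e^{\Phi(G(t))}f(\xi^t)\bigr],
\]
which is the required invariance.

(b) Let $\sgm_i$ be exponential with rate $\mu_i$, and let $\eta_i=\mu_iz_i^*$. Neither $\rho$ nor $\Gamma$ depends on $\mu$. The process $Z^r$ is a Markov chain with birth rates $r\mu_iz_i^*$ and death rates $\mu_iZ_i^r\lmb_i^r/m_i$. Let $f$ be smooth with compact support. The generator applied to $f(X^r)$ has mean zero. By Taylor's formula, \eqref{eq:Gamma} and Theorem~\ref{th:main}, the law $\varpi$ of $X(0)$ satisfies
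\[
\sum_i\mu_iz_i^*\int(\partial_i^2f+b_i\,\partial_if)\,d\varpi=0,\qquad b_i(x):=\Gamma_i(x)-x_i/z_i^* .
\]
Suppose that $\varpi$ is the same for all $\mu\in(0,\infty)^I$. Then each summand vanishes. So the distribution $\partial_i\varpi-b_i\varpi$ is invariant under translations in the $i$-th coordinate. Since $\varpi$ and $b_i\varpi$ are finite measures, moving a test function to infinity shows that $\partial_i\varpi=b_i\varpi$.

Let routes $i$ and $l$ share a critical link $j$. By linear independence, there is a non-empty open set $O$ of points $x$ for which constraint $j$ is the only active one in Lemma~\ref{lem:QP} and has a positive multiplier. On $O$ the map $\Gamma$ is affine, with
\[
\partial_l\Gamma_i=c_j\,m_im_l/\kappa_i,\qquad\partial_i\Gamma_l=c_j\,m_im_l/\kappa_l,\qquad 1/c_j:=\sum_nA_{jn}z_n^*m_n^2/\kappa_n .
\]
The identity $\partial_l\partial_i\varpi=\partial_i\partial_l\varpi$ gives $(\partial_l\Gamma_i-\partial_i\Gamma_l)\varpi=0$ on $O$. By Theorem~\ref{th:unique}, $\varpi(O)>0$. Hence $\kappa_i=\kappa_l$. So~\eqref{eq:kappa} holds, contrary to the assumption. \qed

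\section{Proof of Theorem~\ref{th:bounds}}\label{sec:proof_bounds}

\subsection{Patient flows}
Assume (P). Start the $r$-th network empty at time $0$, and fix a horizon $T$. Constants in this subsection do not depend on $T$, and depend on the input only through $\rho$. Note that $k_i(u)=\eta_i\pr\{\sgm_i>u\}$ and $\int k_i=z_i^*$.

\paragraph{Prices} For $w\ge1$, put $\psi_i(w):=\clu_i'(m_i/w)$. By (P), $\psi_i(1)=0$ and $c\le\psi_i'\le K$. Put $w_i:=m_i/\lmb_i^r$ and $p_i:=\psi_i(w_i)$, and let $q\ge0$ be link multipliers of~\eqref{eq:num}. Since $\clu_i'(m_i)=0$, the rate constraints have zero multipliers. Hence $p_i=(A^Tq)_i$ if $Z_i^r>0$, while $p_i=\Lmb_i=0$ if $Z_i^r=0$. By complementary slackness, for large $r$,
\begin{equation}\label{eq:slack}
\sum_ip_i(\Lmb_i-r\rho_i)\ge q^TA(\Lmb-r\rho)=q^T(C^r-rA\rho)\ge c\sqrt r\sum_ip_i .
\end{equation}
Also $q^TC^r=\sum_ip_i\Lmb_i\le K|Z^r|$, so $w_i\le1+K|Z^r|/r$. The population is at most the number of arrivals, so all expectations below are finite.

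\paragraph{The service clock} Fix a route and omit its index. Define $S(t):=\int_0^t\lmb^r(s)/m\,ds$ on $[0,T]$, and extend $S$ to $\R$ with slope $1$. From now on, regard $w$, $p$ and $Z^r$ as functions of $x=S(t)$, and set $w:=1$ and $p:=0$ outside $[0,S(T)]\subseteq[0,T]$. Thus $dt=w\,dx$. Put $v:=\sqrt r(w-1)$ and
\[
\|f\|_\alpha:=\Bigl(\frac1T\,\ex\int_0^T|f(x)|^\alpha dx\Bigr)^{1/\alpha},\qquad\langle f,g\rangle:=\frac1T\,\ex\int_0^Tf(x)g(x)\,dx .
\]
We will bound
\[
\cla:=\sum_i\Bigl(\|v_i\|_1+r^{-1/2}\|v_i\|_2^2+\int_0^\infty k_i(u)\,\|v_i-v_i(\cdot-u)\|_2^2\,du\Bigr).
\]

Extend the Poisson input to negative times by fictitious flows that do not enter the network. For $0\le x\le S(T)$, the population $Z^r(x)$ is at most the number of input points with $0\le x-S(a)<\sgm$. For each fixed $x$, this condition defines a predictable set. Let $M(x)$ be its compensated Poisson measure. The compensator equals $r(k*w)(x)$, so
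\[
Z^r(x)\le r(k*w)(x)+M(x).
\]
Since $p\ge0$, it follows that
\[
\int_0^Tp\,(\Lmb-r\rho)\,dt=m\int p\,(Z^r-rz^*w)\,dx\le m\int pM\,dx-mr\int_0^\infty k(u)\int\psi(w)\bigl(w-w(\cdot-u)\bigr)dx\,du .
\]
Let $\Psi(w):=\int_1^w\psi$. Strong convexity gives $\psi(w)(w-w')\ge\Psi(w)-\Psi(w')+c(w-w')^2$. For $w'=w(\cdot-u)$, the terms with $\Psi$ cancel upon integration over $x\in\R$. Also $\sqrt r\int_0^Tp\,dt\ge c\int v(1+v/\sqrt r)\,dx$. Together with~\eqref{eq:slack}, this yields
\begin{equation}\label{eq:energy}
\cla\le K\sum_i|\langle p_i,M_i\rangle| .
\end{equation}

\paragraph{The noise} Again omit the route index. Define $u_n$ by $\int_{u_n}^\infty k=2^{-n}z^*$, and let $n_0$ be the least $n$ with $2^{-n}\le r^{-1/2}$. Split
\[
M=\sum_{0\le n<n_0}M_n+M_\infty,
\]
where $M_n(x)$ comes from the points with $u_n\le x-S(a)<u_{n+1}$, and $M_\infty(x)$ from those with $x-S(a)\ge u_{n_0}$.

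The compensator of $M_n(x)$ is $V_n(x):=r\int_{u_n}^{u_{n+1}}k(u)w(x-u)\,du$. Kunita's inequality~\cite[Theorem~4.4.23]{Applebaum} gives $\ex M_n(x)^4\le K\,\ex[V_n(x)^2+V_n(x)]$. Put $\chi:=1+\cla/\sqrt r$, and note that $\|w(\cdot-u)\|_1\le\|w(\cdot-u)\|_2^2\le2\chi$. Since $r2^{-n}\ge1$, we obtain
\[
\|M_n\|_4\le K(r2^{-n})^{1/2}\chi^{1/4}.
\]

Because $\int_{u_{n+1}}^\infty k=2^{-n-1}z^*$, there is a deterministic lag $u\ge u_{n+1}$ for which $\Delta:=v-v(\cdot-u)$ satisfies $\|\Delta\|_2^2\le K2^n\cla$. The price $p(x-u)$ is known at the stopping time $S^{-1}(x-u)$, whereas $M_n(x)$ is a stochastic integral over later times. Hence $\ex[p(x-u)M_n(x)]=0$. By H\"older's inequality and $\|\Delta\|_1\le2\cla$,
\begin{align*}
|\langle p,M_n\rangle|&=|\langle p-p(\cdot-u),M_n\rangle|\le Kr^{-1/2}\|\Delta\|_{4/3}\|M_n\|_4\\
&\le Kr^{-1/2}\|\Delta\|_1^{1/2}\|\Delta\|_2^{1/2}\|M_n\|_4\le K2^{-n/4}\cla^{3/4}\chi^{1/4}.
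\end{align*}
This is summable in $n$. For the last piece, $\|p\|_2^2\le K\cla/\sqrt r$ and $\|M_\infty\|_2^2\le K\sqrt r\,\chi$, so $|\langle p,M_\infty\rangle|\le K\cla^{1/2}\chi^{1/2}$. Now~\eqref{eq:energy} gives
\[
\cla\le K\bigl(\cla^{3/4}+\cla^{1/2}+r^{-1/8}\cla\bigr).
\]
Since $\cla$ is finite, $\cla\le K$ for all $r\ge r_0$ and all $T$.

\paragraph{Passing to the steady state} We return to real time. We have $k(S(t)-S(s))\ge k(t-s)$ for $s\le t$. Also $(1/\ell-1/\ell')^2\ell\ell'\ge(\ell-\ell')^2$ for $\ell,\ell'\in(0,1]$. So $\cla\le K$ implies, for each route,
\begin{equation}\label{eq:realtime}
\frac1T\,\ex\int_0^T\Bigl(\sqrt r\Bigl(\frac{m}{\lmb^r(t)}-1\Bigr)+\int_0^tk(u)\bigl(Y^r(t)-Y^r(t-u)\bigr)^2du\Bigr)dt\le K .
\end{equation}

Fix $r\ge r_0$. Since $Z_i^r=\Lmb_i/\lmb_i^r$ and $\Lmb_i\le Kr$, there is an $L$ such that, for every $T$, the expected fraction of time with $|Z^r|>L$ is at most $1/4$. When $|Z^r|\le L$, all rates are bounded away from zero. The flows of size greater than $n$ bring work at rate $\sum_ir\eta_i\ex[B_i;B_i>n]$, which tends to $0$ as $n\to\infty$. So, for large $n$, the expected fraction of time in which $|Z^r|\le L$ and such a flow is present is at most $1/4$. At all other times, a pause of fixed length in the arrivals empties the network. Hence the expected fraction of time in which the network is empty does not tend to zero as $T\to\infty$. By the renewal reward theorem, the mean cycle length is finite.

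Now let $T\to\infty$ in~\eqref{eq:realtime} and use Fatou's lemma. This gives~\eqref{eq:M}, because $0\le Y_i^r\le\sqrt r(m_i/\lmb_i^r-1)$. In steady state $\ex\Lmb_i=r\rho_i$. Therefore $\ex Z_i^r-rz_i^*=\ex[\Lmb_i(m_i/\lmb_i^r-1)]/m_i$, which lies in $[0,K\sqrt r]$. \qed

\subsection{Impatient flows}\label{sec:impatient}
Assume (I). The population is dominated by infinite-server queues whose service times are the patience times, so the network is stable. In this subsection, $\|\cdot\|$ is the $L^2(\pr)$ norm. For a stationary process it refers to the value at time $0$. Put
\[
\bar k(u):=\sum_i\eta_i\pr\{D_i>u\},\qquad g_i(v):=\eta_i\ex(B_i\wedge vD_i),\qquad\Lmb_i^*:=\lmb_i^*z_i^*=g_i(\lmb_i^*).
\]
For a measurable rate path $\ell\colon\R\to(0,m_i]$, let $\tau_b(t):=\inf\{u\colon\int_{t-u}^t\ell\ge b\}$, and define the fluid population
\[
(\clf_i\ell)(t):=\eta_i\int_0^\infty\pr\Bigl\{B_i>\int_{t-u}^t\ell,\ D_i>u\Bigr\}du=\eta_i\,\ex[\tau_{B_i}(t)\wedge D_i].
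\]
The vector of fluid populations always lies in the box $Q:=\prod_i[g_i(m_i)/m_i,\ \eta_i\ex D_i]$, and so does $z^*$. On $Q$, the function $\lmb(\cdot,C)$ is Lipschitz and bounded below by some $\lmb_0>0$.

The first two lemmas concern a single route, whose index we omit.

\begin{lemma}\label{lem:lip}
Let $\ell$ and $\ell'$ be rate paths with $\ell'\ge\lmb_0$. Then
\[
|\clf\ell-\clf\ell'|\le\eta\,\ex|\tau_B\wedge D-\tau'_B\wedge D|\le\lmb_0^{-1}\,\bar k*|\ell-\ell'| .
\]
\end{lemma}

\begin{proof}
Fix $t,b,d$. Put $u:=\tau_b(t)\wedge d$ and $S(v):=\int_{t-v}^t\ell$, and define $u'$ and $S'$ in the same way from $\ell'$. If $u<u'$, then $S'(u')\le b=S(u)$, so $\lmb_0(u'-u)\le S(u)-S'(u)$. If $u'<u$, then $S(u)\le b=S'(u')$, so $\lmb_0(u-u')\le S'(u)-S(u)$. In both cases $\lmb_0|u-u'|\le\int_{t-d}^t|\ell-\ell'|$. Integrate over $(b,d)$.
\end{proof}

Put $\varphi_i(v):=\clu_i'(v)-\clu_i'(\lmb_i^*)$. The next lemma is the dissipation inequality.

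\begin{lemma}\label{lem:passive}
Let $\ell\colon\R\to[\lmb_0,m]$ be equal to $\lmb^*$ outside $[s,t]$. Then
\begin{align}
\int_s^t\varphi(\ell)\,(\ell\,\clf\ell-\Lmb^*)&\le-c\int_s^t(\ell-\lmb^*)^2,\label{eq:pass1}\\
\int_s^t(\ell\,\clf\ell-\Lmb^*)&\le-c\int_s^t|\ell-\lmb^*|\qquad\text{if }\lmb^*=m,\label{eq:pass2}
\end{align}
where $c$ does not depend on $\ell$, $s$ or $t$.
\end{lemma}

\begin{proof}
Suppose that $E=\{\ell<v\}$ is bounded. Pass to the service clock $x=\int\ell$. Let $w:=1/\ell$ as a function of $x$, and let $E'=\{w>1/v\}$ be the image of $E$. Among sets of measure $|E'|$, the set $E'$ maximizes the integral of $w$. Therefore
\begin{equation}\label{eq:rearr}
\int_E\ell\,\tau_b=\int_0^b\int_{E'}w(x-u)\,dx\,du\le b\int_{E'}w=b|E| .
\end{equation}
If instead $E=\{\ell>v\}$ is bounded, the same argument gives the opposite inequality. Both facts hold for any rate path with values in $[\lmb_0,m]$.

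Let $v<\lmb^*$ and $E=\{\ell<v\}$. By~\eqref{eq:rearr} and the bound $\ell d\le vd$ on $E$, we have $\int_E\ell\,(\tau_b\wedge d)\le(b\wedge vd)|E|$.

Now let $v>\lmb^*$ and $E=\{\ell>v\}$. Let $\tau^+$ correspond to the path $\ell\vee v$, and put $b':=b\wedge vd$. Then $\tau^+_{b'}\le\tau_b\wedge d$. The opposite of~\eqref{eq:rearr}, applied to $\ell\vee v$ and $b'$, gives $\int_E\ell\,(\tau_b\wedge d)\ge(b\wedge vd)|E|$.

Integrating over $(b,d)$, we obtain
\[
\int_{\{\ell<v\}}(\ell\,\clf\ell-g(v))\le0\quad\text{for }v<\lmb^*,\qquad\int_{\{\ell>v\}}(\ell\,\clf\ell-g(v))\ge0\quad\text{for }v>\lmb^* .
\]
We have $\varphi(\ell)=\int_{\lmb_0}^{\lmb^*}|\clu''(v)|\ind\{\ell<v\}\,dv-\int_{\lmb^*}^m|\clu''(v)|\ind\{\ell>v\}\,dv$. So the left-hand side of~\eqref{eq:pass1} is at most
\[
-\int_s^t\int_{\ell(u)\wedge\lmb^*}^{\ell(u)\vee\lmb^*}|\clu''(v)|\,|g(v)-g(\lmb^*)|\,dv\,du .
\]
The function $g$ is concave and non-decreasing, and its right derivative at $\lmb^*$ is $\eta\,\ex[D;B>\lmb^*D]>0$. Hence $|g(v)-g(\lmb^*)|\ge c|v-\lmb^*|$ on $[0,m]$, and~\eqref{eq:pass1} follows.

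If $\lmb^*=m$, then $\ell\,\clf\ell\ge\Lmb^*$ outside $[s,t]$. Counting service by the arrival time of the flow that receives it, we get
\[
\int_\R(\ell\,\clf\ell-\Lmb^*)=\eta\int_\R\ex\Bigl[B\wedge\int_a^{a+D}\ell-B\wedge mD\Bigr]da\le-\eta\,\ex[D;B>mD]\int_\R(m-\ell).
\]
This proves~\eqref{eq:pass2}.
\end{proof}

We now add these inequalities over the routes. The result says that the fluid equation amplifies stationary errors by at most a constant factor.

\begin{lemma}\label{lem:robust}
Let $z(\cdot)$ be a measurable stationary process with values in $Q$. Put $\ell:=\lmb(z(\cdot),C)$ and $h_i:=z_i-\clf_i\ell_i$. Then $\|z-z^*\|\le K\|h\|$, where $K$ does not depend on the process.
\end{lemma}

\begin{proof}
We omit the argument $C$. The KKT conditions at $z^*$ read $\clu_i'(\lmb_i^*)=(A^Tq)_i+\omega_i$ with $q,\omega\ge0$. Put $\cli:=\{i\colon\omega_i>0\}$, so that $\lmb_i^*=m_i$ for $i\in\cli$.

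For $z\in Q$ we have $m_iz_i\ge g_i(m_i)\ge\Lmb_i^*$. So the bandwidth vector $\Lmb^*$ is feasible at $z$, and optimality of $\Lmb(z)$ gives $\sum_i\clu_i'(\lmb_i(z))(\Lmb_i(z)-\Lmb_i^*)\ge0$. Since also $q^TA(\Lmb(z)-\Lmb^*)\le0$,
\begin{equation}\label{eq:VI}
\sum_i\bigl(\varphi_i(\lmb_i(z))+\omega_i\bigr)\bigl(\Lmb_i(z)-\Lmb_i^*\bigr)\ge0\qquad\text{for all }z\in Q .
\end{equation}

Put $x_i:=|\ell_i-\lmb_i^*|$. For $f\ge0$, put
\[
\Theta_{s,t}(f):=\int_s^t\int_{-\infty}^s\bar k(t'-u)f(u)\,du\,dt'=\int_0^\infty\bar k(v)\int_{s-v}^{s\wedge(t-v)}f(u)\,du\,dv .
\]
Replace $\ell_i$ by $\lmb_i^*$ outside $[s,t]$. By Lemma~\ref{lem:lip}, this changes $\clf_i\ell_i$ at a time $t'\in[s,t]$ by at most $K\int_{-\infty}^s\bar k(t'-u)x_i(u)\,du$. Apply Lemma~\ref{lem:passive} to the modified path. Using $|\varphi_i(\ell_i)|\le Kx_i$ and the inequalities of Young and Cauchy--Schwarz, we get for the original path
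\begin{align}
\int_s^t\varphi_i(\ell_i)(\ell_i\,\clf_i\ell_i-\Lmb_i^*)&\le-c\int_s^tx_i^2+K\Theta_{s,t}(x_i^2)\qquad\text{for all }i,\label{eq:win1}\\
\int_s^t(\ell_i\,\clf_i\ell_i-\Lmb_i^*)&\le-c\int_s^tx_i+K\Theta_{s,t}(x_i)\qquad\text{for }i\in\cli .\label{eq:win2}
\end{align}

{\it Routes in $\cli$.} Put $e:=\sum_ix_i^2+\sum_{i\in\cli}x_i$. Since $\Lmb_i(z)=\ell_i(\clf_i\ell_i+h_i)$, the relations~\eqref{eq:VI}--\eqref{eq:win2} give
\[
\int_s^te\le K\int_s^t|h|+K\Theta_{s,t}(e).
\]
Take $t=L$ and average over $s\in[-L,0]$. Put $a_L:=\|\int_0^Le\|$, which is finite. For $v\le L$, the average of the inner integral in $\Theta_{s,L}(e)$ is at most $(v/L)\int_{-2L}^0e$. For $v>L$, the inner integral is over an interval of length at most $2L$. By stationarity and Minkowski's inequality,
\[
a_L\le2KL\|h\|+2Ka_L\int_0^\infty\bar k(v)\,(1\wedge v/L)\,dv .
\]
The last integral tends to $0$ as $L\to\infty$. Fix $L$ so large that the last term is at most $a_L/2$. Then $a_L\le K\|h\|$. For $i\in\cli$, Lemma~\ref{lem:lip} and the monotonicity of $\bar k$ now give
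\begin{equation}\label{eq:capped}
\|z_i-z_i^*\|\le\|h\|+K\|\bar k*x_i\|\le\|h\|+Ka_L\sum_{n\ge0}\bar k(nL)\le K\|h\| .
\end{equation}

{\it The other routes.} Let $\tilde z\in Q$ be obtained from $z$ by replacing $z_i$ with $z_i^*$ for $i\in\cli$. For these $i$ we have $\varphi_i(\lmb_i(\tilde z))+\omega_i\ge0$ and $\Lmb_i(\tilde z)\le m_iz_i^*=\Lmb_i^*$. So~\eqref{eq:VI} at $\tilde z$ remains true when the sum is restricted to $i\notin\cli$. Each remaining summand is a product of two Lipschitz functions that vanish at $z^*$. Hence
\[
\sum_{i\notin\cli}\varphi_i(\ell_i)(\Lmb_i(z)-\Lmb_i^*)\ge-K|z-\tilde z|\,|z-z^*| .
\]
Take expectations in~\eqref{eq:win1} with $s=0$, divide by $t$ and let $t\to\infty$. The last term disappears because $\int\bar k(v)(v\wedge t)\,dv=o(t)$. With the previous display and~\eqref{eq:capped}, this gives
\[
\sum_{i\notin\cli}\|x_i\|^2\le K\|h\|\,\|z-z^*\| .
\]
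By Lemma~\ref{lem:lip}, $\|z_i-z_i^*\|\le\|h\|+K\|x_i\|$. Altogether, $\|z-z^*\|^2\le K\|h\|^2+K\|h\|\,\|z-z^*\|$, and the lemma follows.
\end{proof}

It remains to compare the population with its fluid counterpart. The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:sampling}
There is a $K$, and for each $\eps\in(0,1]$ there is a $K_\eps$, such that for all $i$ and $r$,
\[
\|Z_i^r/r-\clf_i\lmb_i^r\|\le\eps K\|\lmb^r-\lmb^*\|+K_\eps r^{-1/2}.
\]
\end{lemma}

{\it Proof of Theorem~\ref{th:bounds} under} (I). Put $z_i:=\clf_i\lmb_i^r$, $\ell:=\lmb(z(\cdot),C)$ and $\Delta_r:=\|Z^r/r-z\|+r^{-1/2}$. The function $\lmb$ is bounded, and it is Lipschitz in a neighborhood of $Q\times\{C\}$. Hence $\|\lmb^r-\ell\|\le K\Delta_r$. By Lemma~\ref{lem:lip}, the errors $h_i=\clf_i\lmb_i^r-\clf_i\ell_i$ satisfy $\|h\|\le K\Delta_r$. Lemma~\ref{lem:robust} gives $\|z-z^*\|\le K\Delta_r$, and so $\|\lmb^r-\lmb^*\|\le K\Delta_r$. Lemma~\ref{lem:sampling} with a small enough $\eps$ now yields $\Delta_r\le Kr^{-1/2}$. Therefore $\|X^r\|+\|Y^r\|\le K$, which implies~\eqref{eq:M}. \qed

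\section{Proof of Theorem~\ref{th:main} and Corollary~\ref{cor:erlang}}\label{sec:proof_main}
Let $W_i^r$ be the compensated Poisson input of route $i$, divided by $\sqrt r$. Put
\[
G_i^r(t):=W_i^r\{a\le t<a+\sgm\},\qquad V_i^r:=k_i*Y_i^r .
\]
Then $rz_i^*+\sqrt r\,G_i^r$ is the population of the {\it nominal system}, in which the same flows are served at the constant rate $\lmb_i^*$. By~\eqref{eq:M}, the random variables $\int_0^\infty\pr\{\sgm_i>u\}Y_i^r(-u)^2du$ are tight. By stationarity it follows that
\begin{equation}\label{eq:L2loc}
\int_{-T}^T|Y^r(t)|^2dt,\quad r\ge r_0,\quad\text{is a tight family for each }T .
\end{equation}

\subsection{Linearization}

\begin{lemma}\label{lem:linear}
As $r\to\infty$, $X^r(0)-G^r(0)-V^r(0)\to0$ in probability.
\end{lemma}

\begin{proof}
Fix a route and omit its index. The quantity $X^r(0)-G^r(0)$ is the scaled difference between the actual and the nominal population. Fix $T$, and call a flow {\it short} if $\sgm\le T$ and {\it long} otherwise.

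{\it Long flows.} Put $\zeta:=Y^r/\sqrt r$, which is bounded. Consider a flow that arrives at time $a$, leaves the network at time $e$, and leaves the nominal system at time $e^*$. If $e>e^*$, then $\int_a^e\lmb^r\le b=\lmb^*(e^*-a)$. If $e<e^*$, then $\int_a^e\lmb^r=b\ge\lmb^*(e^*-a)$. In both cases
\[
|e-e^*|\le\int_a^e|\zeta(t)|\,dt .
\]
Let $L$ and $L^*$ be the numbers of long flows present at time $0$ in the two systems. Summing the last inequality over long flows and using Campbell's formula for stationary point processes, we get
\[
\ex|L-L^*|\le\ex[\,|\zeta(0)|L\,].
\]
For any Poisson variable $\Pi$ with mean $r\alpha$, \eqref{eq:M} gives
\[
\ex[\,|\zeta(0)|\Pi\,]\le r\alpha\,\ex|\zeta(0)|+K\ex|\Pi-r\alpha|\le K\sqrt r\,(\alpha+\sqrt\alpha).
\]
Under (I), $L$ is at most a Poisson variable with $\alpha=\eta\,\ex[D;\sgm>T]$. Under (P), we have $L\ge L^*$ and $0\le\zeta<1$, so that $\ex[(1-\zeta(0))(L-L^*)]\le\ex[\zeta(0)L^*]$. Here $L^*$ is Poisson with $\alpha=\eta\,\ex[\sgm;\sgm>T]$, and $\zeta(0)\to0$ in probability. In both regimes, for every $\eps>0$,
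\begin{equation}\label{eq:long}
\lim_{T\to\infty}\limsup_{r\to\infty}\pr\{|L-L^*|>\eps\sqrt r\}=0 .
\end{equation}

{\it Short flows.} For a continuous function $f$ on $[0,T+1]$, put
\[
J^r(f):=\frac1{\sqrt r}\sum\Bigl(\ind\Bigl\{\frac b{\lmb^*}>u-\frac{f(u)}{\sqrt r}\Bigr\}-\ind\Bigl\{\frac b{\lmb^*}>u\Bigr\}\Bigr),
\]
where the sum is over short flows whose age $u:=-a$ satisfies $0\le u\le T+1$ and $u<d$. Let $f^r(u):=\int_{-u}^0Y^r$. By~\eqref{eq:L2loc}, these functions are tight in the uniform norm on $[0,T+1]$. On the event $\{f^r(T+1)<\sqrt r\}$, whose probability tends to $1$, no short flow older than $T+1$ is present in either system. On this event, by~\eqref{eq:present}, the short flows contribute exactly $J^r(f^r)$ to $X^r(0)-G^r(0)$.

Let $f$ be deterministic. A summand of $J^r(f)$ vanishes unless $|u-b/\lmb^*|\le\sup|f|/\sqrt r$. So the variance of $J^r(f)$ is $O(r^{-1/2})$. To compute the mean, integrate first over $u$. By dominated convergence and $\pr\{B=\lmb^*D\}=0$,
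\[
\ex J^r(f)\to J(f):=\eta\,\ex[f(\sgm);\ \sgm\le T,\ B<\lmb^*D].
\]
The maps $J^r$ are monotone in $f$, and $J$ is Lipschitz in the uniform norm. A compact set of functions is covered by finitely many brackets $[f-\eps,f+\eps]$. So $J^r\to J$ in probability, uniformly on compact sets. Hence $J^r(f^r)-J(f^r)\to0$ in probability.

Finally, $J(f^r)=(k^T*Y^r)(0)$, where $k^T(u):=\eta\,\pr\{u<\sgm\le T,\ B<\lmb^*D\}$. By~\eqref{eq:M}, $\ex|J(f^r)-V^r(0)|\le K\int(k-k^T)$, which tends to $0$ as $T\to\infty$. Together with~\eqref{eq:long}, this proves the lemma.
\end{proof}

\subsection{Limit points as diffusion model solutions}
\paragraph{Tightness} Since $k_i$ is non-increasing, \eqref{eq:M} gives
\begin{equation}\label{eq:tail}
\ex\sup_{0\le t\le1}\int_T^\infty k_i(u)|Y_i^r(t-u)|\,du\le K\int_{T-1}^\infty k_i .
\end{equation}
By~\eqref{eq:L2loc}, the Cauchy--Schwarz inequality and continuity of translations in $L^2$, the processes $(k_i\ind_{[0,T]})*Y_i^r$ are tight for locally uniform convergence. By~\eqref{eq:tail}, so are the processes $V^r$.

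Next, $\ex|G^r(t)|^2\le K$ and $\ex|G^r(t)-G^r(s)|^2\le K|t-s|$. So $G^r$ is bounded in mean square in the Sobolev space $H^{1/4}$ of every bounded interval, and is therefore tight in $L^2_{\rm loc}(\R)$. By the central limit theorem for Poisson integrals, $W^r$ converges to $W$ on any finite family of square integrable test functions.

Thus every sequence $r\to\infty$ has a subsequence along which $(W^r,G^r,V^r)$ converges jointly in law to some $(W,G,V)$. Here $W^r$ is evaluated on a countable dense family of test functions. By the $L^2$ isometry, any finite family of further test functions can be added. Integrating $G^r$ against smooth functions of $t$ shows that $G$ is the process defined from $W$ in Section~\ref{sec:diffusion}. Put $X:=G+V$ and $Y:=\Gamma(X)$.

\paragraph{Limiting equation} By Lemma~\ref{lem:linear} and stationarity, the finite-dimensional distributions of $X^r$ converge to those of $X$ along the subsequence. Since $\lmb^r(t)=\lmb(z^*+X^r(t)/\sqrt r,\ C+\beta/\sqrt r)$, the relation~\eqref{eq:Gamma} shows that
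\[
Y^r(t)-\Gamma\bigl(G^r(t)+V^r(t)\bigr)\to0\quad\text{in probability, for each }t .
\]
So the finite-dimensional distributions of $(X^r,Y^r)$ converge to those of $(X,Y)$. By Fatou's lemma, $Y$ satisfies~\eqref{eq:M}. In particular, $\ex|Y(0)|<\infty$, and $k_i*Y_i^2$ is a.s. finite.

The difference in the last display has tight local $L^2$ norms. So it also tends to zero in $L^1_{\rm loc}(\R)$, in probability. Hence $Y^r$ converges to $Y$ in $L^1_{\rm loc}(\R)$, jointly with the other processes. With~\eqref{eq:tail}, this gives $V_i=k_i*Y_i$. This is~\eqref{eq:DMS}, and it implies $\ex|X(0)|<\infty$.

Properties (i) and (ii) of Definition~\ref{def:DMS} hold for $(G^r+V^r,W^r)$, and they are preserved under weak limits. So $X$ is a DMS. By Theorem~\ref{th:unique}, its law does not depend on the subsequence. This proves Theorem~\ref{th:main}. \qed

\subsection{Proof of Corollary~\ref{cor:erlang}}
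Put $N_j:=\sum_iA_{ji}m_iX_i(0)$ for $j\in\clj$. The matrix $\Sigma$ is positive definite. By the KKT conditions of Lemma~\ref{lem:QP} with $\kappa\equiv1$, we have $\Gamma_i(X(0))=m_i\sum_{j\in\clj}A_{ji}v_j$, where $(n,v)$ is the unique solution to
\[
N=n+\Sigma v,\qquad n\le\beta,\qquad v\ge0,\qquad v^T(\beta-n)=0 .
\]
All vectors here are indexed by $\clj$. Moreover, $\Phi(X(0))=v^T\Sigma v/2$ is a function of $N$. Under the Gaussian factor in~\eqref{eq:density}, the vector $N$ has covariance $\Sigma$. So the density of $N$ is proportional to
\[
\exp\bigl(-\tfrac12N^T\Sigma^{-1}N+\tfrac12v^T\Sigma v\bigr)=\exp\bigl(-\tfrac12n^T\Sigma^{-1}n-\beta^Tv\bigr).
\]
Up to a null set, $\R^\clj$ is the disjoint union over $S\subseteq\clj$ of the open cells
\[
\{v_j>0\text{ for }j\in S,\quad n_j<\beta_j\text{ for }j\notin S\}.
\]
On cell $S$, use the coordinates $(v_j)_{j\in S}$ and $(n_j)_{j\notin S}$. The Jacobian is $\det\Sigma_S$. Integration over the $v_j$ gives $\prod_{j\in S}1/\beta_j$. Integration over the $n_j$ gives $\partial_SF_\Sigma(\beta)$, up to a factor that does not depend on $S$. So cell $S$ has probability proportional to $w_S$, and on this cell the $v_j$, $j\in S$, are independent and exponential with rates $\beta_j$.

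By Theorem~\ref{th:main} and Skorokhod's representation, we may assume that $X^r(0)\to X(0)$ a.s. Suppose that $N$ lies in cell $S$. For $j\in S$, Lemma~\ref{lem:QP} shows that the multiplier of link $j$ is positive for large $r$, so this link is congested. For $j\in\clj\setminus S$, the unused capacity divided by $\sqrt r$ tends to $\beta_j-n_j>0$. For $j\notin\clj$, it tends to infinity. Hence the set of congested links equals $S$ for all large $r$. \qed

\section*{Appendix}

{\it Proof of Lemma~\ref{lem:QP}.} Let $\lmb^\eps$ and $\Lmb^\eps$ be the rates and bandwidths at $(z^*+\eps x^\eps,C+\eps\beta)$, and put $y:=\Gamma(x)$. Since $\clu_i'(m_i)=0$, the KKT conditions give $\clu_i'(\lmb_i^\eps)=(A^Tq^\eps)_i$. For small $\eps$, the vector $q^\eps$ vanishes outside $\clj$. By~\eqref{eq:Gamma},
\[
\frac{(A^Tq^\eps)_i}{\eps}\to\frac{\kappa_iy_i}{m_i},\qquad\frac{(A\Lmb^\eps-C-\eps\beta)_j}{\eps}\to\sum_iA_{ji}m_i(x_i-z_i^*y_i)-\beta_j\quad\text{for }j\in\clj .
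\]
Every critical link lies on some route, so $q^\eps/\eps$ is bounded. Feasibility and complementary slackness pass to the limit. Hence $y$, together with any limit point of $q^\eps/\eps$, satisfies the KKT conditions of the quadratic program. \qed

\medskip
{\it Proof of Lemma~\ref{lem:sampling}.} Omit the route index. Consider the flows whose age $u\ge0$ at time $0$ is less than their patience time. Their pairs $(u,b)$ form a Poisson process $N$. Let $\mu$ be its mean measure, and put $\tilde N:=N-\mu$. Let
\[
E:=\Bigl\{(u,b)\colon b>\int_{-u}^0\lmb^r\Bigr\},\qquad E_*:=\{(u,b)\colon b>\lmb^*u\}.
\]
Then $Z^r(0)-r(\clf\lmb^r)(0)=\tilde N(E)$ and $\|\tilde N(E_*)\|=\sqrt{rz^*}$. By Lemma~\ref{lem:lip}, $\|\mu(E\triangle E_*)\|\le Kr\|\lmb^r-\lmb^*\|$. So it suffices to show that
\begin{equation}\label{eq:ratio}
|\tilde N(E)-\tilde N(E_*)|\le\eps\,\mu(E\triangle E_*)+\Xi,\qquad\text{where}\quad\|\Xi\|\le K_\eps\sqrt r .
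\end{equation}
The set $E$ depends on $N$. We use only that it is {\it monotone}, that is, closed under decreasing $u$ and increasing $b$.

Divide the $u$-axis into the bands $U_0:=[0,1)$ and $U_l:=[2^{l-1},2^l)$, $l\ge1$. Put $n_l:=r\eta|U_l|\,\pr\{D>\inf U_l\}$. Since $\ex D^{1+\delta}<\infty$, we have $\sum_l\sqrt{n_l}\le K\sqrt r$. So it suffices to prove~\eqref{eq:ratio} within each band, with an error of norm at most $K_\eps\sqrt{n_l}$. If $n_l<1$, take as the error the number of points in the band plus its mean. Assume now that $n_l\ge1$.

Let $s\in(0,1)$ be the probability integral transform of $b$ under the law of $B$ given $D>\inf U_l$, randomized independently at the atoms. Then $b$ is a non-decreasing function of $s$. The points $(u,s)$ in the band form a Poisson process whose mean measure is at most $n_l$ times the uniform distribution on $U_l\times(0,1)$. Divide this rectangle into $\varkappa\times\varkappa$ equal cells, where $\varkappa:=\lceil\sqrt{n_l}\rceil$. Call a monotone union of cells a {\it staircase}. There are at most $4^\varkappa$ staircases. Every monotone set lies between two staircases $E^-\subseteq E^+$ that differ by at most $2\varkappa$ cells, so that $\mu(E^+\setminus E^-)\le2\varkappa$.

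For a fixed staircase $E'$, the exponential formula for Poisson processes gives
\[
\ex\exp\bigl(\pm\eps(\tilde N(E')-\tilde N(E_*))\bigr)\le\exp\bigl(\eps^2\mu(E'\triangle E_*)\bigr).
\]
Let $\Xi_l$ be the maximum over all staircases $E'$ of $\bigl(|\tilde N(E')-\tilde N(E_*)|-\eps\mu(E'\triangle E_*)\bigr)^+$. Then $\pr\{\Xi_l>t\}\le2\cdot4^\varkappa e^{-\eps t}$, and so $\|\Xi_l\|\le K\varkappa/\eps$. Finally,
\[
\tilde N(E^-)-2\varkappa\le\tilde N(E)\le\tilde N(E^+)+2\varkappa,\qquad\mu(E^\pm\triangle E_*)\le\mu(E\triangle E_*)+2\varkappa .
\]
Hence~\eqref{eq:ratio} holds in the band with error $\Xi_l+4\varkappa$. Since $\varkappa\le2\sqrt{n_l}$, the proof is complete. \qed

\begin{thebibliography}{99}\small

\bibitem{AR20} R.~Aghajani and K.~Ramanan. The limit of stationary distributions of many-server queues in the Halfin--Whitt regime. {\it Math. Oper. Res.} 45, 2020. arXiv:1610.01118.

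\bibitem{Applebaum} D.~Applebaum. {\it L\'evy Processes and Stochastic Calculus}, 2nd ed. Cambridge University Press, 2009.

\bibitem{Asmussen} S.~Asmussen. {\it Applied Probability and Queues}, 2nd ed. Springer, 2003.

\bibitem{AM09} U.~Ayesta and M.~Mandjes. Bandwidth-sharing networks under a diffusion scaling. {\it Ann. Oper. Res.} 170, 2009.

\bibitem{BP03} T.~Bonald and A.~Prouti\`ere. Insensitive bandwidth sharing in data networks. {\it Queueing Syst.} 44:69--100, 2003.

\bibitem{BR12} T.~Bonald and J.~Roberts. Internet and the Erlang formula. {\it Comput. Commun. Rev.} 42(1), 2012.

\bibitem{FRZ} M.~Frolkova (Remerova), J.~Reed and B.~Zwart. Fluid limits for bandwidth-sharing networks with rate constraints. {\it Math. Oper. Res.} 39:746--774, 2014. arXiv:1301.4360.

\bibitem{GLS} G.~Gripenberg, S.-O.~Londen and O.~Staffans. {\it Volterra Integral and Functional Equations}. Cambridge University Press, 1990.

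\bibitem{HW81} S.~Halfin and W.~Whitt. Heavy-traffic limits for queues with many exponential servers. {\it Oper. Res.} 29:567--588, 1981.

\bibitem{KKLW09} W.~N.~Kang, F.~P.~Kelly, N.~H.~Lee and R.~J.~Williams. State space collapse and diffusion approximation for a network operating under a fair bandwidth sharing policy. {\it Ann. Appl. Probab.} 19, 2009.

\bibitem{LSZ13} A.~Lambert, F.~Simatos and B.~Zwart. Scaling limits via excursion theory: interplay between Crump--Mode--Jagers branching processes and processor-sharing queues. {\it Ann. Appl. Probab.} 23, 2013.

\bibitem{Loeser26} E.~Loeser. Fluid and diffusion approximation of a multiclass proportional processor sharing queue with reneging and general distributions. arXiv:2609.06616, 2026.

\bibitem{LZ88} T.~J.~Lyons and W.~Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. {\it Ast\'erisque} 157--158, 1988.

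\bibitem{Mas07} L.~Massouli\'e. Structural properties of proportional fairness: stability and insensitivity. {\it Ann. Appl. Probab.} 17:809--839, 2007.

\bibitem{MR00} L.~Massouli\'e and J.~Roberts. Bandwidth sharing and admission control for elastic traffic. {\it Telecommun. Syst.} 15:185--201, 2000.

\bibitem{MR02} L.~Massouli\'e and J.~Roberts. Bandwidth sharing: objectives and algorithms. {\it IEEE/ACM Trans. Netw.} 10, 2002.

\bibitem{PTFA12} F.~Paganini, A.~Tang, A.~Ferragut and L.~L.~H.~Andrew. Network stability under alpha fair bandwidth allocation with general file size distribution. {\it IEEE Trans. Automat. Control} 57, 2012.

\bibitem{RD95} D.~Ralph and S.~Dempe. Directional derivatives of the solution of a parametric nonlinear program. {\it Math. Program.} 70:159--172, 1995.

\bibitem{Reed09} J.~Reed. The $G/GI/N$ queue in the Halfin--Whitt regime. {\it Ann. Appl. Probab.} 19, 2009.

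\bibitem{RZ14} J.~Reed and B.~Zwart. Limit theorems for Markovian bandwidth-sharing networks with rate constraints. {\it Oper. Res.} 62:1453--1466, 2014.

\bibitem{Shi87} I.~Shigekawa. Existence of invariant measures of diffusions on an abstract Wiener space. {\it Osaka J. Math.} 24, 1987.

\bibitem{VZZ14} M.~Vlasiou, J.~Zhang and B.~Zwart. Insensitivity of proportional fairness in critically loaded bandwidth sharing networks. arXiv:1411.4841, 2014.

\bibitem{WMSY22} W.~Wang, S.~T.~Maguluri, R.~Srikant and L.~Ying. Heavy-traffic insensitive bounds for weighted proportionally fair bandwidth sharing policies. {\it Math. Oper. Res.} 47, 2022. arXiv:1808.02120.

\bibitem{ZF68} G.~Zames and P.~L.~Falb. Stability conditions for systems with monotone and slope-restricted nonlinearities. {\it SIAM J. Control} 6:89--108, 1968.

\end{thebibliography}

\end{document}
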